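\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\la{\langle}
\def\ra{\rangle}
\def\F{\,{}_2F_1}
\def\qed{\hfill$\square$}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\begin{document}

\begin{center}
{\Large\bf Nonstandard Plancherel formula for the index hypergeometric
transform and permutations of parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
Neretin showed that the index hypergeometric transform maps a Hilbert space
of holomorphic functions in the disk unitarily onto a weighted $L^2$ on the
half-line. His theorem depends on three parameters, and it was deduced from the
orthogonality relations for the continuous dual Hahn polynomials.

We give a short direct proof. The validity of the theorem is not affected by
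permuting the parameters, nor by changing the first of them. So it suffices to
check one case, and we take a case that reduces to the usual Plancherel formula
for the Mellin transform of $e^{-x}$. The argument works for all positive
parameters. It uses no theory of orthogonal polynomials, no spectral theory and
no contour integration.
}

\bigskip

{\bf 0.1. Neretin's Plancherel formula.}
Let $a,b,c$ be positive, and suppose for the moment that
\begin{equation}
a>b,\qquad a>c,\qquad 2a>1. \tag{0.1}
\end{equation}
The space $W=W^a_{b,c}$ consists of the holomorphic functions in the unit disk
that are square integrable with the weight $(1-|z|^2)^{2a-2}$. Its norm is
\begin{equation}
\|g\|^2=\frac1{\pi\Gamma(2a-1)}\iint\limits_{|z|<1}|g(z)|^2(1-|z|^2)^{2a-2}
\F(a-b,a-c;2a-1;1-|z|^2)\,d^2z. \tag{0.2}
\end{equation}
The transform $J=J^a_{b,c}$ is
\begin{multline}
Jg(s)=\frac1{|\Gamma(a+is)|^2\,\Gamma(b+c)}\int_0^\infty
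(1+x)^{-a-b}\,g\Bigl(\frac x{1+x}\Bigr)\times\\ \times
\F(b+is,b-is;b+c;-x)\,x^{b+c-1}(1+x)^{b-c}\,dx. \tag{0.3}
\end{multline}
On the half-line $s\ge0$ consider the measure $\mu=\mu_{a,b,c}$,
$$
d\mu_{a,b,c}(s)=\frac1{2\pi}
\Bigl|\frac{\Gamma(a+is)\Gamma(b+is)\Gamma(c+is)}{\Gamma(2is)}\Bigr|^2ds .
$$
The central result of \cite{Ner1}, Theorem 5.3, says that
{\it $J$ is a unitary operator from $W$ onto $L^2(\R_+,\mu)$}.\footnote{The
constant factor of the measure is omitted in that statement, and it is printed as
$1/\pi$ in \cite{Ner1}, 4.2. The correct value is $1/(2\pi)$.}
It is the one-variable counterpart of the van Dijk--Hille Plancherel formula for
Berezin kernels on hyperbolic spaces. The unitary operator of \cite{Ner1}, 6.2,
and the bases of \cite{Ner1}, \S7, are built on it.

The proof in \cite{Ner1} identifies $Jz^n$ with a continuous dual Hahn
polynomial and quotes the orthogonality, the norms and the completeness of these
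polynomials. The difficulty lies in the quoted facts. The orthogonality
relations (or Wilson's relations, of which they are a limit) are usually
obtained in one of the following ways.

--- One evaluates the de Branges--Wilson integral, for instance by residues and
Dougall's ${}_5F_4$-sum. Then one applies a summation or transformation formula
for terminating series, see Wilson \cite{Wil}, \cite{AAR}, 3.6, 3.8,
and \cite{Ner2}, 3.2.

--- One starts from Weyl's Plancherel theorem for the index transform, see
Koornwinder \cite{Koo} and \cite{Ner3}, 2.4.

--- One shifts contours to find adjoint pairs of difference operators, and then
solves a recurrence for the total mass of the weight, see Miller \cite{Mil} and,
for the $q$-case, Kalnins, Miller \cite{KM}.

\smallskip

{\bf 0.2. Contents.}
Our proof needs none of these arguments. In \S1 we compute the norms of $z^k$
and the images of the powers of $1-z$. In \S2 we write down the operator $D$
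that $J$ turns into multiplication by $s^2$. The theorem is proved in \S3. It
comes down to the linear identity
$$
\int_0^\infty Jg\,d\mu=\Gamma(b+c)\,g(0).
$$
Tested on the functions $D^n1$, this identity is symmetric in $a,b,c$.
Tested on the functions $(1-z)^{p-a}$, it does not contain $a$. Hence its truth
depends on none of the parameters, and we may put $b=1/2$, $c=1$.
The two complements in \S4 are not used in the proof.

The formulas of \S\S1--2 are known, and we prove them for completeness.
Lemma 1.2 and formula (1.5) are Lemmas 5.1 and 4.1 of \cite{Ner1}. The matrix of
$D$ is the three-term recurrence of the continuous dual Hahn polynomials. For
such matrices arising from second order operators see Groenevelt, Koelink
\cite{GK} and Ismail, Koelink \cite{IK}. A symmetric form of the entries
appears, for instance, in Kalvoda, \v S\v tov\'\i\v cek \cite{KS}. These works
take the measure from the known orthogonality relations. Shifting a parameter by
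attaching a factor to the weight is a device of Andrews, Askey and Wilson. Berg
and Ismail \cite{BI} combined it with Parseval's formula to climb from the
$q$-Hermite weight to the Askey--Wilson weight, using a new family of polynomials
and a new generating function at each step. This is the closest predecessor of
\S3 known to us. What we have not found in the literature is the use of the
symmetry to move all three parameters by one and the same step.

\smallskip

{\bf 0.3. Notation.}
We write $\R_+=[0,\infty)$ and $(\alpha)_k=\alpha(\alpha+1)\dots(\alpha+k-1)$.
Besides Euler's beta integral and Stirling's formula, we use the formulas of
Gauss, Pfaff and Legendre (\cite{AAR}, Theorems 2.2.2, 2.2.5, 1.5.1):
\begin{gather}
\F(\alpha,\beta;\gamma;1)=
\frac{\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)}
{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)},
\qquad \Re(\gamma-\alpha-\beta)>0, \tag{0.4}\\
\F(\alpha,\beta;\gamma;-x)=(1+x)^{-\alpha}
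\F\Bigl(\alpha,\gamma-\beta;\gamma;\frac x{1+x}\Bigr),\qquad x\ge0, \tag{0.5}\\
\Gamma(t+\tfrac12)\,\Gamma(t+1)=4^{-t}\sqrt\pi\,\Gamma(2t+1). \tag{0.6}
\end{gather}

\bigskip

{\large\bf \S 1. Preliminaries}

\nopagebreak\bigskip

{\bf 1.1. One integral.}

{\sc Lemma 1.1.} {\it If $\gamma>0$, $\Re\rho>0$ and
$\Re(\gamma+\rho-\alpha-\beta)>0$, then}
\begin{equation}
\frac1{\Gamma(\gamma)}\int_0^1 v^{\gamma-1}(1-v)^{\rho-1}
\F(\alpha,\beta;\gamma;v)\,dv=
\frac{\Gamma(\rho)\,\Gamma(\gamma+\rho-\alpha-\beta)}
{\Gamma(\gamma+\rho-\alpha)\,\Gamma(\gamma+\rho-\beta)}. \tag{1.1}
\end{equation}

{\sc Proof.} Expand $\F$ in powers of $v$. The integral of the modulus of the
$k$-th term is $O(k^{\Re(\alpha+\beta-\gamma-\rho)-1})$, so we may integrate
termwise. We get
$\frac{\Gamma(\rho)}{\Gamma(\gamma+\rho)}\F(\alpha,\beta;\gamma+\rho;1)$,
and (0.4) applies. \qed

\smallskip

{\bf 1.2. The space.} Put
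$$
h_k=\frac{k!\,\Gamma(b+c+k)}{\Gamma(a+b+k)\,\Gamma(a+c+k)};
\qquad h_k\sim k^{1-2a}\quad\text{as }k\to\infty .
$$

{\sc Lemma 1.2.} {\it Assume {\rm(0.1)}. A series $g=\sum g_kz^k$ belongs to $W$
if and only if $\sum h_k|g_k|^2<\infty$, and}
\begin{equation}
\|g\|^2=\sum\nolimits_{k\ge0} h_k|g_k|^2. \tag{1.2}
\end{equation}

{\sc Proof.} The weight in (0.2) is positive and radial, hence
$\|g\|^2=\sum|g_k|^2\|z^k\|^2$. In the variable $v=1-|z|^2$, the integral
$\|z^k\|^2$ is (1.1) with $(\alpha,\beta,\gamma,\rho)=(a-b,a-c,2a-1,k+1)$,
so it equals $h_k$. For the weight $(1-|z|^2)^{2a-2}$ the corresponding
integrals are $\pi{\rm B}(k+1,2a-1)$, and these also have the order
$k^{1-2a}$. \qed

\smallskip

From now on $a,b,c$ are {\it arbitrary positive numbers}, and $W$ is defined by
(1.2). This allows us to permute the parameters. Polynomials are dense in $W$.

\smallskip

{\bf 1.3. Powers of $1-z$.} By (0.5), the substitution $z=x/(1+x)$ brings (0.3)
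to the form
\begin{equation}
\begin{gathered}
Jg(s)=\int_0^1 g(z)\,\kappa(s,z)\,dz,\\
\kappa(s,z)=\frac{z^{b+c-1}(1-z)^{a+is-1}\F(b+is,c+is;b+c;z)}
{|\Gamma(a+is)|^2\,\Gamma(b+c)}.
\end{gathered}\tag{1.3}
\end{equation}
For $p>0$ let
$$
e_p(z)=\Gamma(p+b)\,\Gamma(p+c)\,(1-z)^{p-a}.
$$
The functions $e_a,e_{a+1},e_{a+2},\dots$ form a basis of the space of
polynomials. The first of them is a constant, which we denote by $e$. By (1.2),
\begin{equation}
\la g,e\ra=\Gamma(b+c)\,g(0),\qquad g\in W. \tag{1.4}
\end{equation}

{\sc Lemma 1.3.} {\it For each $p>0$,
\begin{equation}
Je_p(s)=\frac{|\Gamma(p+is)|^2}{|\Gamma(a+is)|^2};
\qquad\text{in particular,}\quad Je=1. \tag{1.5}
\end{equation}
The Taylor polynomials $f_N$ of $e_p$ converge to $e_p$ in $W$, and
$Jf_N(s)\to Je_p(s)$ for every $s\ge0$.}

\smallskip

{\sc Proof.} Formula (1.5) is (1.1) with
$(\alpha,\beta,\gamma,\rho)=(b+is,c+is,b+c,p+is)$.

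The Taylor coefficients of $e_p$ are $O(k^{a-p-1})$. So the terms of (1.2) are
$O(k^{-2p-1})$, and $f_N\to e_p$ in $W$. Fix $s$ and $0<\epsilon<\min(a,p)$.
The function $\F$ in (1.3) has Taylor coefficients $O(1/k)$, hence it is
$O((1-z)^{-\epsilon})$ on $[0,1)$. Thus
$\int_0^1z^k|\kappa(s,z)|\,dz=O(k^{\epsilon-a})$. Since
$\sum k^{\epsilon-p-1}<\infty$, the Taylor series of $e_p$ can be integrated
termwise in (1.3). \qed

\bigskip

{\large\bf \S 2. Operator of multiplication by $s^2$}

\nopagebreak\bigskip

{\bf 2.1. Definition.} Take the hypergeometric operator
$$
T=z(z-1)\frac{d^2}{dz^2}+\bigl[(2a+b+c+1)z-(b+c)\bigr]\frac d{dz}+(a+b)(a+c)
$$
and put $D=(1-z)T-a^2$. We have
\begin{equation}
Tz^k=A_kz^k-C_kz^{k-1},\qquad
A_k=(a+b+k)(a+c+k),\quad C_k=k(b+c+k-1). \tag{2.1}
\end{equation}

{\sc Lemma 2.1.} {\it $JDg=s^2Jg$ for every polynomial $g$.}

\smallskip

{\sc Proof.} The substitution $z\mapsto1-z$ changes $T$ in one place only: the
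term $-(b+c)$ in the square brackets becomes $-(2a+1)$. So, as in (2.1),
$$
T(1-z)^{p-a}=(p+b)(p+c)(1-z)^{p-a}-(p^2-a^2)(1-z)^{p-a-1}.
$$
This means that $De_p=e_{p+1}-p^2e_p$. By (1.5), $Je_{p+1}=(p^2+s^2)Je_p$.
Hence $JDe_p=s^2Je_p$, and we take $p=a,a+1,\dots$ \qed

\smallskip

{\bf 2.2. Two symmetries.}

{\sc Lemma 2.2.} a) {\it $\la Df,g\ra=\la f,Dg\ra$ for all polynomials $f,g$.}

b) {\it The polynomial $D^ne$ has degree $n$, and $\la D^ne,e\ra$ is a symmetric
function of $a,b,c$.}

\smallskip

{\sc Proof.} By (2.1),
$$
Dz^k=-A_kz^{k+1}+(A_k+C_k-a^2)z^k-C_kz^{k-1},
$$
so $D$ raises the degree by exactly one. Since $h_{k+1}/h_k=C_{k+1}/A_k$, the
matrix of $D$ in the orthonormal basis $z^k/\sqrt{h_k}$ is tridiagonal with the
entries
\begin{gather*}
D_{k,k}=ab+ac+bc+2k(a+b+c)+2k^2-k,\\
D_{k,k+1}=D_{k+1,k}=-\sqrt{(k+1)(a+b+k)(a+c+k)(b+c+k)} .
\end{gather*}
This proves a). These entries are symmetric in $a,b,c$, and so is
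$\|e\|^2=\Gamma(a+b)\Gamma(a+c)\Gamma(b+c)$. Now b) follows from
$\la D^ne,e\ra=\|e\|^2(D^n)_{0,0}$. \qed

\bigskip

{\large\bf \S 3. Plancherel formula}

\nopagebreak\bigskip

{\sc Theorem 3.1.} {\it For all $a,b,c>0$ the transform $J^a_{b,c}$ extends from
polynomials to a unitary operator from $W^a_{b,c}$ onto $L^2(\R_+,\mu_{a,b,c})$.}

\smallskip

The proof occupies 3.1--3.4. The density of $\mu$ is continuous on $\R_+$,
positive for $s>0$, and $O(s^Me^{-\pi s})$ at infinity for some $M$, by
Stirling's formula. In particular, all moments of $\mu$ are finite. Call a
triple $(a,b,c)$ {\it good} if
\begin{equation}
\int_0^\infty Jg\,d\mu=\la g,e\ra \tag{3.1}
\end{equation}
for all polynomials $g$.

\smallskip

{\bf 3.1. Permuting the parameters.}
The polynomials $D^ne$ form a basis, and $JD^ne=s^{2n}$ by Lemma 2.1. So a triple
is good if and only if
$$
\int_0^\infty s^{2n}\,d\mu=\la D^ne,e\ra,\qquad n=0,1,2,\dots
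$$
Both sides are symmetric in $a,b,c$, by Lemma 2.2b. Hence
{\it any permutation of a good triple is good}. Moreover, for a good triple
Lemma 2.2a gives
$$
\la D^me,D^ne\ra=\la D^{m+n}e,e\ra=\int_0^\infty s^{2m}s^{2n}\,d\mu
=\la JD^me,JD^ne\ra_{L^2(\mu)} .
$$
Thus {\it for a good triple $J$ is isometric on polynomials}.

\smallskip

{\bf 3.2. Changing the first parameter.}
By (1.4) and (1.5), equality (3.1) for $g=e_p$ reads
\begin{equation}
\frac1{2\pi}\int_0^\infty
\Bigl|\frac{\Gamma(p+is)\Gamma(b+is)\Gamma(c+is)}{\Gamma(2is)}\Bigr|^2ds
=\Gamma(p+b)\,\Gamma(p+c)\,\Gamma(b+c). \tag{3.2}
\end{equation}
The parameter $a$ has dropped out. Fix $b,c$. If (3.2) holds for all $p>0$, then
$(a,b,c)$ is good for every $a>0$, because the $e_{a+n}$ span the polynomials.

Conversely, let $(a,b,c)$ be good for one value of $a$. Take any $p>0$, and let
$f_N$ be the Taylor polynomials of $e_p$. They converge in $W$ (Lemma 1.3), so by
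3.1 the functions $Jf_N$ converge in $L^2(\mu)$. The limit must be their
pointwise limit $Je_p$. As $\mu$ is finite, we can pass to the limit in (3.1)
with $g=f_N$. This gives (3.2) for all $p>0$.

Therefore {\it a good triple stays good when its first entry is replaced by any
positive number}.

\smallskip

{\bf 3.3. An elementary case.} Let $b=1/2$, $c=1$. By (0.6),
$$
\Bigl|\frac{\Gamma(\frac12+is)\Gamma(1+is)}{\Gamma(2is)}\Bigr|^2=4\pi s^2 .
$$
The function $\Gamma(p+is)=\int_0^\infty x^pe^{-x}x^{is}\,dx/x$ is a Fourier
transform in the variable $\ln x$, so the usual Plancherel formula gives
$$
\int_{-\infty}^\infty|\Gamma(p+is)|^2ds=2\pi\int_0^\infty x^{2p-1}e^{-2x}dx
=2\pi\,4^{-p}\,\Gamma(2p).
$$
Since $s^2|\Gamma(p+is)|^2=|\Gamma(p+1+is)|^2-p^2|\Gamma(p+is)|^2$, the left side
of (3.2) equals
$$
\int_{-\infty}^\infty s^2|\Gamma(p+is)|^2ds
=2\pi\,4^{-p}\,\Gamma(2p)\Bigl(\frac{2p(2p+1)}4-p^2\Bigr)
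=\frac\pi2\,4^{-p}\,\Gamma(2p+1).
$$
By (0.6), this is $\Gamma(p+\frac12)\Gamma(p+1)\Gamma(\frac32)$, the right side
of (3.2). So $(a,\frac12,1)$ is good for every $a>0$.

\smallskip

{\bf 3.4. End of the proof.} By 3.1 and 3.2, we may change any entry of a good
triple. The chain
$$
(a,\tfrac12,1)\longrightarrow(a,b,1)\longrightarrow(a,b,c)
$$
shows that all triples are good. Hence $J$ always extends to an isometry
$W\to L^2(\R_+,\mu)$. Its image is closed and contains all $s^{2n}$.

Let $f\in L^2(\R_+,\mu)$ be orthogonal to the image. By the decay of the density
and the Cauchy--Schwarz inequality, $\int_0^\infty f(s)\cos(ts)\,d\mu(s)$ is
holomorphic in the strip $|\Im t|<\pi/2$. All its Taylor coefficients at $t=0$
vanish, so it is identically zero. The Fourier transform is injective on $L^1$,
whence $f=0$. \qed

\bigskip

{\large\bf \S 4. Complements}

\nopagebreak\bigskip

{\bf 4.1. The integral for an arbitrary $g\in W$.}
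As with the Fourier transform on $L^2$, we defined $J$ on the whole space by
continuity. Let us check that the extension is still given by the integral (0.3),
or equivalently (1.3).

\smallskip

{\sc Proposition 4.1.} {\it For each $g\in W$ the integrals
$\int_0^r g(z)\kappa(s,z)\,dz$ tend to $Jg(s)$ as $r\to1$, in the sense of
distributions on $s>0$. If $\int_0^1|g(z)|(1-z)^{a-1}dz<\infty$, then the
integral {\rm(1.3)} converges absolutely for $s>0$ and equals $Jg(s)$ almost
everywhere.}

\smallskip

{\sc Proof.} By the connection formula (\cite{HTF}, 2.10(1)), as $z\to1$,
$$
(1-z)^{is}\F(b+is,c+is;b+c;z)=
\lambda(s)(1-z)^{is}+\lambda(-s)(1-z)^{-is}+O(1-z)
$$
locally uniformly in $s>0$, where
$\lambda(s)=\frac{\Gamma(b+c)\Gamma(-2is)}{\Gamma(b-is)\Gamma(c-is)}$.
In particular,
\begin{equation}
|\kappa(s,z)|\le C z^{b+c-1}(1-z)^{a-1},\qquad 0<z<1, \tag{4.1}
\end{equation}
locally uniformly in $s>0$. Let $\psi\in C_c^\infty(0,\infty)$ and
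$\Psi(z)=\int\psi(s)\kappa(s,z)\,ds$. Integrating the two main terms twice by
parts in $s$, we get $\Psi(z)=O\bigl((1-z)^{a-1}\ln^{-2}(1-z)\bigr)$ as $z\to1$.
On the other hand,
$$
|g(z)|\le\|g\|\Bigl(\sum z^{2k}/h_k\Bigr)^{1/2}\le C\|g\|(1-z)^{-a},
\qquad 0\le z<1.
$$
So $\int_0^1g\Psi\,dz$ converges absolutely and is a continuous functional on
$W$. By Fubini's theorem, it agrees on polynomials with the continuous functional
$\int\psi\,Jg\,ds$. Hence they agree on $W$, which is the first claim. Under the
additional assumption on $g$, the truncated integrals converge locally uniformly
by (4.1), and the second claim follows. \qed

\smallskip

{\bf 4.2. Hahn polynomials.} The facts on which the original proof relies are now
corollaries. Since all triples are good, (3.2) holds for all $p,b,c>0$; this is
the three-parameter de Branges--Wilson integral. Next, expanding $z^n$ in powers
of $1-z$ and using (1.5), we find
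$$
Jz^n=\sum_{j=0}^n\frac{(-n)_j\,(a+is)_j\,(a-is)_j}
{j!\,\Gamma(a+b+j)\,\Gamma(a+c+j)}
=\frac{S_n(s^2;a,b,c)}{\Gamma(a+b+n)\,\Gamma(a+c+n)},
$$
where the last equality is the definition of the continuous dual Hahn polynomials
$S_n$. By Theorem 3.1 and (1.2), they form an orthogonal basis of
$L^2(\R_+,\mu)$, and
$$
\int_0^\infty S_n^2\,d\mu=n!\,\Gamma(a+b+n)\,\Gamma(a+c+n)\,\Gamma(b+c+n).
$$

\begin{thebibliography}{99}

\bibitem{AAR} Andrews G.E., Askey R., Roy R., {\it Special functions.}
Cambridge Univ. Press, 1999.

\bibitem{BI} Berg C., Ismail M.E.H., {\it $q$-Hermite polynomials and classical
orthogonal polynomials.} arXiv:math/9405213.

\bibitem{HTF} Erd\'elyi A., Magnus W., Oberhettinger F., Tricomi F.G.,
{\it Higher transcendental functions}, vol.~1. McGraw-Hill, 1953.

\bibitem{GK} Groenevelt W., Koelink E., {\it Meixner functions and polynomials
related to Lie algebra representations.} arXiv:math/0109201.

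\bibitem{IK} Ismail M.E.H., Koelink E., {\it Spectral properties of operators
using tridiagonalisation.} arXiv:1108.5716.

\bibitem{KM} Kalnins E.G., Miller W., Jr., {\it Symmetry techniques for
$q$-series: Askey--Wilson polynomials.} Rocky Mountain J. Math. 19 (1989),
223--230.

\bibitem{KS} Kalvoda T., \v S\v tov\'\i\v cek P., {\it A family of explicitly
diagonalizable weighted Hankel matrices generalizing the Hilbert matrix.}
arXiv:1506.01064.

\bibitem{Koo} Koornwinder T.H., {\it Special orthogonal polynomial systems mapped
onto each other by the Fourier--Jacobi transform.} Lecture Notes in Math. 1171,
Springer, 1985, 174--183.

\bibitem{Mil} Miller W., Jr., {\it A note on Wilson polynomials.}
SIAM J. Math. Anal. 18 (1987), 1221--1226.

\bibitem{Ner1} Neretin Yu.A., {\it Index hypergeometric transform and imitation
of analysis of Berezin kernels on hyperbolic spaces.} arXiv:math/0104035.

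\bibitem{Ner2} Neretin Yu.A., {\it Beta-integrals and finite orthogonal systems
of Wilson polynomials.} Sb. Math. 193 (2002), 1071--1089; arXiv:math/0206199.

\bibitem{Ner3} Neretin Yu.A., {\it Index hypergeometric integral transform.}
arXiv:1208.3342.

\bibitem{Wil} Wilson J.A., {\it Some hypergeometric orthogonal polynomials.}
SIAM J. Math. Anal. 11 (1980), 690--701.

\end{thebibliography}

\end{document}
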